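\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the characterization of Sobolev spaces\\ on the Vicsek fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baudoin and Chen proved that, for $1<p\le\infty$, the Korevaar-Schoen energy, the discrete $p$-energies and the weak gradient on the skeleton define the same Sobolev space on the Vicsek fractal. We give a short, self-contained proof. The bound of the discrete energies by the Korevaar-Schoen energy, previously obtained by chaining over all scales or from a partition of unity, is reduced to Jensen's inequality on disjoint balls. The argument also gives the comparison of the energies on each ball, without enlarging it, and the continuity of Sobolev functions.
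\end{abstract}

\tableofcontents

\section{Introduction}

There are several ways to measure the first order smoothness of a function on a fractal. One can average its increments over small balls, following Korevaar and Schoen \cite{KS}. One can renormalize its $p$-energies on approximating graphs, as in \cite{HPS,HJW}. If the fractal contains enough segments, one can also differentiate along them. Baudoin and Chen \cite[Theorem 2.9]{BC} showed that on the Vicsek set these three procedures lead to the same space for every $1<p\le\infty$. The goal of this paper is a simpler proof of their result, which is recalled as Theorem \ref{main} below.

The difficult step is to bound the discrete energies by the Korevaar-Schoen energy. The former depend on values at vertices, while the latter is an integral against a measure that gives no mass to the approximating graphs. In \cite{BC}, following Hu-Ji-Wen \cite{HJW}, the value at each vertex is reached through an infinite chain of nested simplices, and the contributions of all scales are summed. Chen-Gao-Yu-Zhang \cite{CGYZ} extend the comparison to scale-irregular Vicsek sets, and then use the monotonicity of the discrete energies to improve an upper limit to a lower limit. Another route is to smooth the function by a partition of unity of controlled energy. It appears in Baudoin \cite{Bau}, in Baudoin-Chen-Yang \cite{BCY} for local trees, and in Chrontsios-Garitsis and Vellis \cite{CV} for snowtrees. In the last two papers the construction of this partition is a substantial part of the proof.

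We use neither chains nor partitions of unity. At each vertex of level $m$, replace the value of $f$ by its mean $f_m$ over the ball of radius $3^{-m-1}$. These balls are disjoint, so Jensen's inequality bounds the discrete energy $\mathcal E_p^m(f_m)$ by the Korevaar-Schoen functional $N_p(f,r)$ at a single scale $r\simeq3^{-m}$. Since the discrete energies increase with the level,
\[
\mathcal E_p^n(f_m)\le \mathcal E_p^m(f_m)\le C N_p(f,r),\qquad n\le m.
\]
Now keep $n$ fixed and let $m\to\infty$. The left side involves only finitely many vertices, so it tends to $\mathcal E_p^n(f)$ by continuity. No rate for the convergence $f_m\to f$ is needed, and $f_m$ is never extended beyond the vertices.

The ingredients have precedents. The comparison across levels of the discrete energies of local means goes back to Kusuoka-Zhou \cite{KZ}. It is used for $p$-energies by Kigami \cite{Kig}, Murugan-Shimizu \cite{MS} and Kajino-Shimizu \cite{KaS}, in settings where it takes real work. The closest precedent is in \cite{BC} itself: the second inequality above, with unions of simplices in place of balls, occurs in the proof of the interpolation result \cite[Theorem 5.4]{BC}, which relies on the main theorem. Our contribution is to observe that this one-scale inequality already proves the difficult half of the main theorem.

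For the easier implications we follow known arguments. The Morrey estimate is from \cite[Theorem 3.13]{BC}, and its integration by Tonelli's theorem is from \cite[Proposition 3.1]{CV}. The gradient is a limit of step functions, as in \cite[Theorem 3.1]{BC} and \cite[Proposition 2.1]{CV}. We take a weak-$*$ limit instead of applying Mazur's lemma, which removes the separate construction for $p=\infty$. All these steps are proved below.

The proof of Theorem \ref{main} is contained in Sections \ref{sec:grad} and \ref{sec:comp}. Section \ref{sec:local}, which is not needed for it, recovers the local estimates of \cite{BC} for $p>1$ in a sharper form and proves that Sobolev functions are continuous.

\paragraph{Notations:}
\begin{enumerate}
\item The positive constants $c,C$ depend at most on $p$, and their values can change at each occurrence. We write $a\simeq b$ for $ca\le b\le Ca$.
\item The mean of $f$ over $A$ is $\fint_A f\,d\mu=\mu(A)^{-1}\int_Af\,d\mu$.
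\end{enumerate}

\section{Preliminaries and notations}

\subsection{Vicsek set}

Let $q_1,\dots,q_4$ be the points $(\pm\sqrt2/2,\pm\sqrt2/2)$, let $q_5=(0,0)$, and put $\psi_i(z)=q_i+(z-q_i)/3$. The Vicsek set $K$ is the attractor of $\psi_1,\dots,\psi_5$. An $m$-simplex is the image of $K$ under a composition of $m$ of these maps.

Starting from $V_0=\{q_1,\dots,q_5\}$ and the cross $\bar V_0$ formed by the four segments from $q_5$ to the other points of $V_0$, set
\[
V_{m+1}=\bigcup_{i=1}^5\psi_i(V_m),\qquad \bar V_{m+1}=\bigcup_{i=1}^5\psi_i(\bar V_m),\qquad V_*=\bigcup_{m\ge0}V_m,\qquad \mathcal S=\bigcup_{m\ge0}\bar V_m.
\]
The set $\mathcal S$ is the skeleton. Each $\bar V_m$ is a finite tree with vertex set $V_m$, and its edges are segments of length $3^{-m}$. We denote by $E_m$ the set of these edges. The endpoints of an edge $e$ are written $e^-$ and $e^+$, where $e^-$ is the one nearer to $q_5$ in the tree. Every edge of $E_m$ splits into three consecutive edges of $E_{m+1}$ with the same orientation.

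\subsection{Distance and measures}

For $u,v\in V_*$, let $[u,v]$ be the path joining them in any $\bar V_m$ that contains both, and let $d(u,v)$ be its length. This extends by continuity to the geodesic distance $d$ on $K$, which is bi-Lipschitz equivalent to the Euclidean distance. Balls $B(x,r)$ are closed and taken for $d$. Distinct points of $V_m$ are at distance at least $3^{-m}$, and every point of $K$ is within $3^{-m}$ of $V_m$. In particular $V_*$ is dense.

Let $\mu$ be the probability measure on $K$ that gives mass $5^{-m}$ to each $m$-simplex, and let $d_h=\log5/\log3$. A ball of radius $2\cdot3^{-m}$ contains an $m$-simplex and meets a bounded number of them. Hence
\begin{equation}\label{ahlfors}
c\,r^{d_h}\le\mu(B(x,r))\le Cr^{d_h},\qquad x\in K,\quad 0<r\le2=\operatorname{diam}K,
\end{equation}
and the upper bound holds for all $r>0$.

Let $\nu$ be the length measure on $\mathcal S$, viewed as a Borel measure on $K$. Since $\mathcal S$ is a countable union of segments, $\nu$ is $\sigma$-finite and $L^q(\nu)$ is separable for $1\le q<\infty$.

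\subsection{Korevaar-Schoen-Sobolev spaces}

For $1<p<\infty$, $f\in L^p(K,\mu)$ and $r>0$, put
\[
N_p(f,r)=\frac1{r^{p-1+d_h}}\int_K\fint_{B(x,r)}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x).
\]
The exponent $p-1+d_h$ is denoted by $p\alpha_p$ in \cite{BC}.

\begin{defn}
For $1<p<\infty$, the space $W^{1,p}(K)$ consists of the $f\in L^p(K,\mu)$ for which
\[
\|f\|_{W^{1,p}(K)}=\limsup_{r\to0^+}N_p(f,r)^{1/p}
\]
is finite. The space $W^{1,\infty}(K)$ consists of the Lipschitz functions on $(K,d)$, and $\|f\|_{W^{1,\infty}(K)}$ is the Lipschitz constant of $f$.
\end{defn}

\subsection{Discrete $p$-energies}

For a real function $h$ defined at least on $V_m$, and $1<p<\infty$, put
\[
\mathcal E_p^m(h)=3^{(p-1)m}\sum_{e\in E_m}|h(e^+)-h(e^-)|^p,\qquad
\mathcal E_\infty^m(h)=3^m\max_{e\in E_m}|h(e^+)-h(e^-)|.
\]
Splitting each edge in three and using $|a_1+a_2+a_3|^p\le3^{p-1}(|a_1|^p+|a_2|^p+|a_3|^p)$, we get
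\begin{equation}\label{mono}
\mathcal E_p^n(h)\le\mathcal E_p^m(h),\qquad n\le m.
\end{equation}

\begin{defn}
Set $\|f\|_{\mathcal F_p}=\sup_m\mathcal E_p^m(f)^{1/p}$ for $1<p<\infty$, and $\|f\|_{\mathcal F_\infty}=\sup_m\mathcal E^m_\infty(f)$. The space $\mathcal F_p$ consists of the $f\in C(K)$ with $\|f\|_{\mathcal F_p}<\infty$.
\end{defn}

\subsection{Characterizations of the Sobolev spaces}

We call $g\in L^p(\nu)$ a \emph{weak gradient} of $f\in C(K)$ if
\begin{equation}\label{grad}
f(e^+)-f(e^-)=\int_e g\,d\nu\qquad\text{for all } n\ge0 \text{ and } e\in E_n.
\end{equation}

\begin{thm}[Baudoin-Chen]\label{main}
Let $1<p\le\infty$ and $f\in C(K)$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $f\in W^{1,p}(K)$;
\item[(2)] $f\in\mathcal F_p$;
\item[(3)] $f$ has a weak gradient $\partial f\in L^p(\nu)$.
\end{enumerate}
When they hold, $\partial f$ is unique and
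\[
\|f\|_{W^{1,p}(K)}\simeq\|\partial f\|_{L^p(\nu)}=\|f\|_{\mathcal F_p}.
\]
\end{thm}

The theorem is the combination of Proposition \ref{prop:grad}, which gives (2)$\Leftrightarrow$(3) with the uniqueness and the equality, Proposition \ref{prop:lower}, which gives (1)$\Rightarrow$(2), and Proposition \ref{prop:upper}, which gives (3)$\Rightarrow$(1). The last two also give the two sides of the equivalence of seminorms.

\section{Weak gradients}\label{sec:grad}

\subsection{Characterization of $\mathcal F_p$}

To a function $h$ on $V_m$ we associate the step function
\[
\partial_mh=3^m\sum_{e\in E_m}\big(h(e^+)-h(e^-)\big)\mathbf 1_e.
\]
Its norm in $L^p(\nu)$ is $\mathcal E_p^m(h)^{1/p}$ for $p<\infty$, and $\mathcal E^m_\infty(h)$ for $p=\infty$. Thus $\|f\|_{\mathcal F_p}=\sup_m\|\partial_mf\|_{L^p(\nu)}$. Moreover, by telescoping,
\begin{equation}\label{tele}
\int_e\partial_mh\,d\nu=h(e^+)-h(e^-),\qquad e\in E_n,\quad n\le m.
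\end{equation}

\begin{prop}\label{prop:grad}
Let $1<p\le\infty$. A function $f\in C(K)$ belongs to $\mathcal F_p$ if and only if it has a weak gradient $g\in L^p(\nu)$. In that case $g$ is unique and $\|g\|_{L^p(\nu)}=\|f\|_{\mathcal F_p}$.
\end{prop}

\begin{proof}
Let $g$ be a weak gradient. On each $e\in E_m$, the function $\partial_mf$ is a.e.\ equal to the $\nu$-mean of $g$ over $e$, and it vanishes off $\bar V_m$. Hence $\|\partial_mf\|_{L^p(\nu)}\le\|g\|_{L^p(\nu)}$ for every $m$, that is, $\|f\|_{\mathcal F_p}\le\|g\|_{L^p(\nu)}$.

Conversely, let $f\in\mathcal F_p$. The sequence $(\partial_mf)$ is bounded in $L^p(\nu)$, which is the dual of the separable space $L^{q}(\nu)$, where $1/p+1/q=1$. So a subsequence converges weak-$*$ to some $g$ with $\|g\|_{L^p(\nu)}\le\|f\|_{\mathcal F_p}$. Testing against $\mathbf 1_e$ and using \eqref{tele} gives \eqref{grad}.

Finally, on any edge, the primitive of the difference of two weak gradients is continuous and vanishes at all triadic points. The difference is therefore zero a.e.\ on every edge, hence on $\mathcal S$.
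\end{proof}

\subsection{Morrey estimate}

Let $f$ have a weak gradient $\partial f\in L^p(\nu)$, $1<p\le\infty$, and let $u,v\in V_*$. Summing \eqref{grad} over the edges of $[u,v]$ and applying H\"older's inequality, we get
\begin{equation}\label{morrey}
|f(u)-f(v)|\le\int_{[u,v]}|\partial f|\,d\nu\le d(u,v)^{1-1/p}\,\|\partial f\|_{L^p([u,v],\nu)}.
\end{equation}

\section{Comparison of the discrete and Korevaar-Schoen energies}\label{sec:comp}

\subsection{Lower bound for the Korevaar-Schoen energy}

For $f\in L^p(K,\mu)$, define a function $f_m$ on $V_m$ by
\[
f_m(v)=\fint_{D_v}f\,d\mu,\qquad D_v=B(v,3^{-m-1}).
\]
For $0<r\le2$, let $m(r)$ be the integer $m\ge0$ with $2\cdot3^{-m}\le r<6\cdot3^{-m}$.

\begin{lem}\label{lem:one}
Let $1<p<\infty$, $f\in L^p(K,\mu)$, $0<r\le2$ and $m=m(r)$. Then
\[
\mathcal E_p^m(f_m)\le CN_p(f,r).
\]
\end{lem}

\begin{proof}
The balls $D_v$, $v\in V_m$, are disjoint, because their centers are at least $3^{-m}$ apart. So the products $D_{e^-}\times D_{e^+}$, $e\in E_m$, are disjoint. They lie in $\{(x,y):d(x,y)\le r\}$, since $3^{-m}+2\cdot3^{-m-1}\le r$, and each has measure at least $c\,r^{2d_h}$ by \eqref{ahlfors}. Jensen's inequality gives
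\begin{align*}
\mathcal E_p^m(f_m)
&\le3^{(p-1)m}\sum_{e\in E_m}\fint_{D_{e^-}}\fint_{D_{e^+}}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x)\\
&\le\frac{C}{r^{p-1+2d_h}}\int_K\int_{B(x,r)}|f(x)-f(y)|^p\,d\mu(y)\,d\mu(x).
\end{align*}
The last expression is at most $CN_p(f,r)$, because $\mu(B(x,r))\le Cr^{d_h}$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $f\in C(K)$. For $1<p<\infty$,
\[
\|f\|_{\mathcal F_p}^p\le C\liminf_{r\to0^+}N_p(f,r).
\]
Also $\|f\|_{\mathcal F_\infty}\le\|f\|_{W^{1,\infty}(K)}$.
\end{prop}

\begin{proof}
Fix $n$. When $r$ is small enough that $m=m(r)\ge n$, \eqref{mono} and Lemma \ref{lem:one} give
\[
\mathcal E_p^n(f_m)\le\mathcal E_p^m(f_m)\le CN_p(f,r).
\]
As $r\to0^+$, we have $f_m\to f$ on the finite set $V_n$, by continuity of $f$. Hence $\mathcal E_p^n(f)\le C\liminf_{r\to0^+}N_p(f,r)$, and we take the supremum over $n$. The case $p=\infty$ is immediate from $d(e^-,e^+)=3^{-m}$ for $e\in E_m$.
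\end{proof}

\subsection{Upper bound for the Korevaar-Schoen energy}

\begin{prop}\label{prop:upper}
Let $f\in C(K)$ have a weak gradient $\partial f\in L^p(\nu)$. If $1<p<\infty$, then
\[
\sup_{r>0}N_p(f,r)\le C\|\partial f\|_{L^p(\nu)}^p.
\]
If $p=\infty$, then $\|f\|_{W^{1,\infty}(K)}\le\|\partial f\|_{L^\infty(\nu)}$.
\end{prop}

\begin{proof}
For $p=\infty$ this follows from \eqref{morrey} and the density of $V_*$. Let $p<\infty$ and $d(x,y)\le r$. Choose $u_k,v_k\in V_*$ with $u_k\to x$ and $v_k\to y$. For large $k$, the path $[u_k,v_k]$ lies in $B(x,2r)$. Passing to the limit in \eqref{morrey} gives
\begin{equation}\label{morrey2}
|f(x)-f(y)|^p\le r^{p-1}\int_{B(x,2r)}|\partial f|^p\,d\nu.
\end{equation}
By Tonelli's theorem and \eqref{ahlfors},
\[
N_p(f,r)\le\frac1{r^{d_h}}\int_K\int_{B(x,2r)}|\partial f|^p\,d\nu\,d\mu(x)
=\int_{\mathcal S}\frac{\mu(B(z,2r))}{r^{d_h}}\,|\partial f(z)|^p\,d\nu(z)
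\le C\|\partial f\|^p_{L^p(\nu)}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}. It also shows that, for $1<p<\infty$, the upper limit in the definition of $\|f\|_{W^{1,p}(K)}$ can be replaced by the lower limit or by the supremum, up to constants.

\begin{remark}
The lower bound does not depend on self-similarity. Let $X$ be a compact geodesic tree with a $Q$-Ahlfors regular measure, let $f\in C(X)$, and let $T\subset X$ be a finite tree with edge lengths $\ell(e)$. For small $r$, cut each edge into pieces of length between $r/4$ and $r/2$, and average $f$ over the balls of radius $r/9$ centered at the endpoints of the pieces. These balls are disjoint, so the proof of Lemma \ref{lem:one} applies. With H\"older's inequality along each edge in place of \eqref{mono}, we obtain
\[
\sum_{e}\frac{|f(e^+)-f(e^-)|^p}{\ell(e)^{p-1}}\le C\liminf_{r\to0^+}N_p(f,r),
\]
where $N_p$ is formed with $Q$ in place of $d_h$, and $C$ depends only on $p$, $Q$ and the regularity constants. This is the geodesic case of the lower bound in \cite[Theorem 1.5]{CV}, obtained without a partition of unity.
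\end{remark}

\section{Local estimates and continuity}\label{sec:local}

Throughout this section $1<p<\infty$.

\subsection{Comparison on balls and Poincar\'e inequalities}

Fix $x_0\in K$ and write $B_R=B(x_0,R)$. Along a path $[u,v]$ parametrized by arclength $t$, the distance to $x_0$ has the form $a+|t-t_0|$. For $x_0\in V_*$ this holds because $x_0,u,v$ lie in a common finite tree, and the general case follows by taking limits. Consequently, a ball that contains $u$ and $v$ contains $[u,v]$. Also, a sphere meets each edge in at most two points, so it is $\nu$-null.

For a ball $B$, let $\mathcal E^m_{B,p}$ be the part of the sum $\mathcal E^m_p$ that comes from the edges contained in $B$. These quantities still satisfy \eqref{mono}. Put $\mathcal E_{B,p}=\sup_m\mathcal E^m_{B,p}$ and
\[
N_p(f,r,B)=\frac1{r^{p-1+d_h}}\int_B\int_{B\cap B(x,r)}\frac{|f(x)-f(y)|^p}{\mu(B(x,r))}\,d\mu(y)\,d\mu(x).
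\]
The next statement contains \cite[Propositions 4.1 and 4.4]{BC} for $p>1$.

\begin{thm}
For $f\in C(K)$ and $0<R'<R$,
\begin{equation}\label{loc1}
\mathcal E_{B_{R'},p}(f)\le C\liminf_{r\to0^+}N_p(f,r,B_R).
\end{equation}
For $f\in\mathcal F_p$ and $R>0$,
\begin{equation}\label{loc2}
\mathcal E_{B_R,p}(f)=\int_{B_R}|\partial f|^p\,d\nu\simeq\liminf_{r\to0^+}N_p(f,r,B_R)\simeq\sup_{r>0}N_p(f,r,B_R),
\end{equation}
and
\begin{equation}\label{poinc}
\int_{B_R}\Big|f-\fint_{B_R}f\,d\mu\Big|^p\,d\mu\le CR^{p-1+d_h}\int_{B_R}|\partial f|^p\,d\nu.
\end{equation}
\end{thm}

\begin{proof}
In the proof of Lemma \ref{lem:one}, keep only the edges contained in $B_{R'}$. Once $3^{-m-1}\le R-R'$, the corresponding products lie in $B_R\times B_R$, so $\mathcal E^m_{B_{R'},p}(f_m)\le CN_p(f,r,B_R)$. The proof of Proposition \ref{prop:lower} then gives \eqref{loc1}.

Let $f\in\mathcal F_p$ and $\lambda(R)=\int_{B_R}|\partial f|^p\,d\nu$. This function is continuous, since spheres are $\nu$-null. H\"older's inequality on each edge gives $\mathcal E_{B_R,p}(f)\le\lambda(R)$. If $3^{-m}\le R-R'$, every edge of $E_m$ that meets $B_{R'}$ lies in $B_R$, so
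\[
\int_{B_{R'}}|\partial_mf|^p\,d\nu\le\mathcal E_{B_R,p}(f).
\]
A subsequence of $(\partial_mf)$ converges weakly to $\partial f$, hence $\lambda(R')\le\mathcal E_{B_R,p}(f)$. Letting $R'\uparrow R$ proves the equality in \eqref{loc2}. Letting $R'\uparrow R$ in \eqref{loc1} now gives $\lambda(R)\le C\liminf_{r\to0^+}N_p(f,r,B_R)$.

Finally, let $x,y\in B_R$ with $d(x,y)\le r$. For each $\varepsilon>0$, the paths used to prove \eqref{morrey2} eventually lie in $B_{R+\varepsilon}$. Letting $\varepsilon\to0$, we obtain
\[
|f(x)-f(y)|^p\le r^{p-1}\int_{B(x,2r)\cap B_R}|\partial f|^p\,d\nu.
\]
Tonelli's theorem gives $N_p(f,r,B_R)\le C\lambda(R)$ as before, which completes \eqref{loc2}. The same inequality with $r=2R$, together with Jensen's inequality and \eqref{ahlfors}, gives \eqref{poinc}.
\end{proof}

\subsection{Continuity of Sobolev functions}

In \cite{BC}, the inclusion $W^{1,p}(K)\subset C(K)$ is quoted from earlier work. It also follows from Lemma \ref{lem:one}, which does not assume continuity. We use the Lebesgue differentiation theorem for doubling measures \cite[Section 3.4]{HKST}: if $f\in L^1(K,\mu)$, then $\mu$-almost every $x$ is a Lebesgue point, meaning that $\fint_{B(x,r)}|f-f(x)|\,d\mu\to0$ as $r\to0^+$.

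\begin{prop}
If $f\in L^p(K,\mu)$ and $\liminf_{r\to0^+}N_p(f,r)<\infty$, then $f$ agrees $\mu$-a.e.\ with a H\"older continuous function of exponent $1-1/p$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:one}, there is $M<\infty$ such that $\|\partial_mf_m\|_{L^p(\nu)}\le M$ for infinitely many $m$. For these $m$, \eqref{tele} and H\"older's inequality give
\[
|f_m(u)-f_m(v)|\le M\,d(u,v)^{1-1/p},\qquad u,v\in V_m.
\]
Given a Lebesgue point $x$, choose $x_m\in V_m$ with $d(x,x_m)\le3^{-m}$. The ball $D_{x_m}$ is contained in $B(x,2\cdot3^{-m})$ and has comparable measure, so $f_m(x_m)\to f(x)$. Hence $|f(x)-f(y)|\le M\,d(x,y)^{1-1/p}$ for all Lebesgue points $x,y$. These points have full measure and are therefore dense, so the restriction of $f$ to them extends to a H\"older function on $K$.
\end{proof}

\end{document}
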